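\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\D}{\mathbb{D}}
\newcommand{\V}{\mathcal{V}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\numberwithin{equation}{section}

\begin{document}

\title{A lower bound for Bloch's constant by Ahlfors' method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Bloch's constant satisfies
\[
  B\ge 0.4485>\frac{\sqrt3}{4}+0.0154 .
\]
This contains Wikstr\"om's computer-assisted bound $\sqrt3/4+0.0153$. The proof
keeps a remainder term in Ahlfors' classical argument and estimates it by an
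elementary inequality for triangles. It can be checked by hand.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be holomorphic in the unit disc $\D$. A disc is \emph{schlicht} for $F$
if $F$ maps some subdomain of $\D$ conformally onto it, and we write $\beta(F)$
for the least upper bound of the radii of such discs. Bloch~\cite{Bloch} proved
that the number
\[
  B=\inf\{\beta(F):F'(0)=1\}
\]
is positive. Ahlfors~\cite{Ahlfors} obtained $B\ge\sqrt3/4=0.43301\ldots$, and
an example of Ahlfors and Grunsky~\cite{AG} gives $B\le0.47186\ldots$. Neither
bound is sharp. For the first this is due to Heins~\cite{Heins}, and for the
second to a recent preprint of Zhang~\cite{Zhang}. Explicit gains over
$\sqrt3/4$ were found by Bonk~\cite{Bonk} ($10^{-14}$), Chen and
Gauthier~\cite{CG} ($2\cdot10^{-4}$) and Xiong~\cite{Xiong} ($3\cdot10^{-4}$).

Wikstr\"om~\cite{Wikstrom} raised the gain to $0.0153$. Like Bonk, he works
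with the Taylor coefficients of a normalised Bloch function. His proof rests on
stored linear-programming certificates and an interval-arithmetic subdivision
into more than eleven million boxes. We know of no other proof of his bound.
Here we prove slightly more, without a computer.

\begin{theorem}\label{thm:main}
$B\ge0.4485$. In particular, $B>\dfrac{\sqrt3}{4}+0.0153$.
\end{theorem}

We return to Ahlfors' metric, with density $2/(\sqrt\rho\,(3-\rho))$, where
$\rho$ is the distance to the nearest branch point or boundary point of the
Riemann surface of $F$. Its curvature is constant except on the Voronoi graph,
where the nearest point is not unique. The graph carries a singular term,
whose sign is favourable where $\rho<1$ and unfavourable where $\rho>1$.
Ahlfors scales $F$ so that $\rho\le1$ and discards this term.

We allow $\rho$ to reach $\sqrt{1.08}$, which corresponds to the constant
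$0.45$. By Green's formula, it is enough that the singular term be
non-negative on average, against a suitable test function. The unfavourable
part lies near the circumcentres of large triangles of branch points. Every
such triangle has an angle of at most $\pi/3$, and the Voronoi edge belonging
to the opposite side descends quickly into the favourable part, where it
makes up for the loss. Removing the pole of the test function costs the
difference between $0.45$ and $0.4485$.

Several ingredients are borrowed. Besides Ahlfors' metric, we use Pick's
coefficient inequality~\cite{Pick}, in an invariant form of the kind studied by
Ma and Minda~\cite{MaMinda}. Triangles of branch points and their circumscribed
discs were used by Bonk and Eremenko~\cite{BE} for the spherical Bloch problem.
Following a distance function along Voronoi edges is a familiar device in
computational geometry; see Giesen and John~\cite{GJ}. No result
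of~\cite{Wikstrom} is used.

Section~\ref{sec:norm} introduces the graph and Section~\ref{sec:test} the test
function. Section~\ref{sec:ahlfors} gives Ahlfors' lemma with its remainder.
The inequality for triangles is proved in Section~\ref{sec:tri} and applied in
Section~\ref{sec:proof}. Section~\ref{sec:limits} comments on the scope of the
result.

\subsection*{Numerics}
Each numerical estimate below comes from evaluating an explicit elementary
expression. A pocket calculator is enough to check all of them.

\subsection*{Tool disclosure}
This paper was written by an AI model, Claude. No numerical software or proof
assistant was used.

\section{Normalisation, and the Voronoi graph}\label{sec:norm}

Put $b=\sqrt{1.08}=\sqrt{27/25}$, so that $b\sqrt3/4=0.45$. Assume that
Theorem~\ref{thm:main} is false, and choose $F$ with $F'(0)=1$ and
$\beta(F)<0.4485$. Passing to $F(rz)/r$ for a suitable $r$ close to $1$, we may
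suppose that $F$ extends holomorphically to a larger disc $N$ and that $F'$ has
no zeros in $N\setminus\D$. After multiplying $F$ by a constant, we have
\begin{equation}\label{eq:norm}
  \beta(F)<b,\qquad F'(0)=\frac{b}{0.4485},
\end{equation}
where $\beta$ still refers to $\D$. Unless stated otherwise, lengths are
measured in the flat metric $\abs{dw}$, where $w=F(z)$.

Fix $0<\varepsilon\le10^{-3}$, smaller than $b-\beta(F)$ and than the distance
from $\overline\D$ to $\partial N$. Let $S$ consist of the zeros of $F'$
together with finitely many points of $\partial\D$, chosen so that every point
of $\partial\D$ is within distance $\varepsilon$ of $S$. Let $\rho(z)$ be the
distance from $z$ to $S$.

\begin{lemma}\label{lem:disc}
Let $z\in\overline\D\setminus S$ and $R=\rho(z)$. The branch of $F^{-1}$ taking
$F(z)$ to $z$ maps the disc $\abs{w-F(z)}<R-\varepsilon$ into $\D$. In
particular, $R<b$. Moreover, there are distinct points $p_1,\dots,p_n$ on the
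circle $\abs{w-F(z)}=R$ such that $\rho=\min_j\abs{w-p_j}$ near $z$.
\end{lemma}

\begin{proof}
A path from $z$ to $\partial\D$ has length at least $R-\varepsilon$. Hence a
path from $z$ of length less than $R$ stays within distance $\varepsilon$ of
$\overline\D$, and it meets no zero of $F'$. The branch therefore continues to
the disc of radius $R$, and maps the disc of radius $R-\varepsilon$ into $\D$.
Thus $R\le\beta(F)+\varepsilon<b$.

Shortest paths to $S$ are lifts of straight segments. Let the $p_j$ be the
endpoints of those segments which lift to shortest paths from $z$. They lie in
the finite set $F(S)$. Segments from nearby points to $p_j$ also lift to paths
ending in $S$, so $\rho\le\min_j\abs{w-p_j}$ near $z$. Equality holds because
shortest paths from points tending to $z$ subconverge to shortest paths
from~$z$.
\end{proof}

The points with $n\ge2$ form the \emph{Voronoi graph} $\V$. It stays away from
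$S$, and so is a finite graph with straight edges. An edge lies on the
perpendicular bisector of a chord $[p_1,p_2]$. We write $2\ell$ for the length
of the chord and $y$ for a signed coordinate along the edge, measured from the
midpoint of the chord. On the edge,
\[
  \rho^2=\ell^2+y^2 .
\]

A vertex $c$ with $n=3$ is the circumcentre of the triangle $p_1p_2p_3$, whose
circumradius is $R=\rho(c)$. One edge leaves $c$ in the direction of the outer
normal of each side. If $\gamma$ is the angle opposite that side, and $y$ is
oriented so as to increase towards $c$, then at $c$
\begin{equation}\label{eq:vertex}
  \ell=R\sin\gamma,\qquad y=R\cos\gamma .
\end{equation}
At a vertex with $n>3$ we cut the inscribed polygon into $n-2$ triangles, and
regard the vertex as $n-2$ vertices joined by edges of length zero, one for each
diagonal. Then every vertex has a triangle, and \eqref{eq:vertex} holds at both
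ends of the new edges as well.

\section{The test function}\label{sec:test}

Hyperbolic metrics have curvature $-1$. Let $d\omega$ and $\Delta_h$ be the
hyperbolic area element and Laplacian of $\D$. Let $t$ be the hyperbolic
distance from $0$ to $z$, and put $q=e^{-2t}$. For radial functions,
$\Delta_h=\partial_t^2+\coth t\,\partial_t$ and $d\omega=2\pi\sinh t\,dt$. The
function
\[
  Q=\cosh t\,\log\coth\frac t2-1=\sum_{n\ge1}\frac{4n}{4n^2-1}\,q^n
\]
satisfies $(2-\Delta_h)Q=2\pi\delta_0$. We modify it near its pole. Put
$\theta=0.55$ and
\[
  \Psi(q)=\frac{1-\theta q}{q}\,Q
  =\frac43-\frac q5+0.0495\ldots q^2+0.0653\ldots q^3+\cdots .
\]
From $n=2$ on, the ratio of consecutive coefficients of $Q$ is at least
$9/14>\theta$. So the omitted coefficients are positive and $\Psi$ is strictly
convex on $(0,1)$. The displayed terms show that $\Psi'(0.8)>0$, and the closed
form of $Q$ gives
\[
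  \Psi(\tfrac12)=1.2610\ldots,\qquad \Psi'(\tfrac12)=-0.0323\ldots .
\]
Hence $\Psi$ attains its minimum $C$ at a point $q_0\in(0.5,0.8)$, and the
tangent at $\frac12$ shows that $C>1.251$. Our test function is
\[
  G=\begin{cases}Q,& q\le q_0,\\[2pt]
  Cq/(1-\theta q),& q\ge q_0.\end{cases}
\]
It is locally Lipschitz in $\D$, of class $C^1$ away from the origin, and
$0<G\le Q$. Since $\Psi$ decreases on $(0,q_0)$,
\begin{equation}\label{eq:slope}
  0\le-\partial_t\log G\le\frac{2}{1-\theta q}.
\end{equation}

\begin{lemma}\label{lem:source}
The function $\sigma=(2-\Delta_h)G$ is non-negative, integrable and compactly
supported. With $L=-\log(1-\abs z^2)$,
\[
  \int\sigma L\,d\omega<\frac1{300}\int\sigma\,d\omega .
\]
\end{lemma}

\begin{proof}
For $q<q_0$ we have $\sigma=0$. For $q>q_0$, put $x=1/q\in(1,2)$. Then
\[
  \sigma=2C\,\frac{(2-5\theta)x^2+(3\theta+\theta^2)x-\theta^2}
  {(x-1)(x-\theta)^3}.
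\]
The numerator is concave and is positive at $x=1$ and $x=2$. So $\sigma\ge0$,
and $\sigma=O(1/t)$ at the origin.

Let $J=\int_0^\infty(Q-G)\sinh t\,dt$. The function $Q-G\ge0$ has compact
support, and $(2-\Delta_h)(Q-G)=2\pi\delta_0-\sigma$. Pair this identity with
$1$ and with $L$. Since $\Delta_hL=1$ and $L(0)=0$, we get
\[
  \int\sigma\,d\omega=2\pi(1-2J),\qquad
  \int\sigma L\,d\omega=\int(Q-G)(1-2L)\,d\omega\le2\pi J .
\]
Let $t_1=\log\sqrt2$, which corresponds to $q=\frac12$. Using
$2Q\sinh t=\partial_t(\sinh t\,\partial_tQ)$ in the first integral below and
$x=e^{-t}$ in the second, we find
\begin{align*}
  \int_0^{t_1}Q\sinh t\,dt
   &=\frac12-\frac{3}{4\sqrt2}+\frac18\log(1+\sqrt2)=0.07984\ldots,\\
  \int_0^{t_1}\frac{q\sinh t}{1-\theta q}\,dt
   &=\frac1{2\theta}\Bigl[x-\frac{1-\theta}{\sqrt\theta}
     \artanh\bigl(\sqrt\theta\,x\bigr)\Bigr]_{1/\sqrt2}^{1}=0.06124\ldots .
\end{align*}
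Now $G=Q$ for $t\ge t_1$, and $G\ge Cq/(1-\theta q)$ everywhere. Therefore
$J<0.07985-1.251\cdot0.06124<0.0033$, and $J/(1-2J)<1/300$.
\end{proof}

The modification was chosen to give the following Harnack inequality. We use
Pick's inequality~\cite{Pick}: if $g(\xi)=a_1\xi+a_2\xi^2+\cdots$ maps $\D$
univalently into $\D$ and $a_1>0$, then $\abs{a_2}\le2a_1(1-a_1)$. (It is
Bieberbach's bound for the second coefficient of $g/(a_1(1+\eta g)^2)$, for a
suitable unimodular $\eta$.)

\begin{lemma}\label{lem:harnack}
Suppose that $F$ maps $U\subset\D$ conformally onto a disc. Then $\log G$ is
$2$-Lipschitz in the hyperbolic metric of $U$.
\end{lemma}

\begin{proof}
Let $a\le1$ be the ratio of the hyperbolic density of $\D$ to that of $U$. By
\eqref{eq:slope}, it suffices to show that $a\le1-\theta q$ on $U$.

First, $\abs{\nabla a}\le2(1-a)$ in the hyperbolic metric of $\D$. By M\"obius
invariance, we need only check this for a simply connected $U\ni0$, at the
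origin. Let $g=a_1\xi+a_2\xi^2+\cdots$ map $\D$ conformally onto $U$, with
$a_1>0$. Then
\[
  a(g(\xi))=\frac{(1-\abs\xi^2)\abs{g'(\xi)}}{1-\abs{g(\xi)}^2}
  =a_1+2\Real(a_2\xi)+O(\abs\xi^2).
\]
The hyperbolic gradient of $a$ at $0$ thus has norm $\abs{a_2}/a_1$, which is at
most $2(1-a_1)$.

Now follow the radius from $z\in U$ towards the origin. If it stays in $U$, we
arrive at a point where $a(0)\le\beta(F)/F'(0)<1-\theta$, by \eqref{eq:norm}.
Otherwise we meet $\partial U$ inside $\D$, and there $a\to0$ by Koebe's
one-quarter theorem. In both cases, integrating the gradient bound gives
$1-a(z)\ge\theta e^{-2t}$.
\end{proof}

Apply this to the disc of radius $R-\varepsilon\ge0.999R$ given by
Lemma~\ref{lem:disc}, at a point $c\in\D$ with $R=\rho(c)\ge1$. Put
\[
  \kappa=\frac{4.2}{b}>\frac4{0.999},\qquad \zeta(s)=\frac{1-s}{1+s}.
\]
At the centre of the disc we obtain, for the flat gradient,
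\begin{equation}\label{eq:H1}
  \abs{\nabla G}\le\kappa G\qquad\text{wherever }\rho\ge1 .
\end{equation}
If $z$ is joined to $c$ by a path of length $Rs$, with $s\le0.7$, we obtain
\begin{equation}\label{eq:H2}
  G(z)\ge\Bigl(\frac{0.999-s}{0.999+s}\Bigr)^2G(c)\ge0.993\,\zeta(s)^2\,G(c).
\end{equation}

\section{Ahlfors' lemma with a remainder}\label{sec:ahlfors}

Define
\[
  u=\log\frac{4}{\sqrt3\,(1-\abs z^2)\abs{F'(z)}},\qquad
  \phi(\rho)=\log\frac{2}{\sqrt\rho\,(3-\rho)}\ge0,
\]
and, on the edges of $\V$,
\begin{equation}\label{eq:m}
  m=-\frac{2\ell}{\rho}\,\phi'(\rho)
   =\frac{3\ell\,(\rho^{-2}-1)}{4-(1-\rho)^2}.
\end{equation}

\begin{proposition}\label{prop:ahlfors}
$\displaystyle\int_\D\sigma\,\bigl(u-\phi(\rho)\bigr)\,d\omega
\ge\int_{\V}Gm\,\abs{dw}$.
\end{proposition}

\begin{proof}
Write $\Delta$ and $dA$ for the flat Laplacian and area element, so that
$d\omega=\frac34e^{2u}dA$. Away from $S$ and $\V$, both $u$ and $\phi(\rho)$
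solve the equation $\Delta f=\frac34e^{2f}$. Their difference
$v=u-\phi(\rho)$ therefore satisfies
\[
  \Delta v\,dA=(1-e^{-2v})\,d\omega\le2v\,d\omega
\]
there. On each side of an edge, the normal derivative of $\rho$ pointing away
from the edge is $-\ell/\rho$. So the edges contribute $m\abs{dw}$ to the
distributional Laplacian of $\phi(\rho)$. At a zero $z_0$ of $F'$ of order
$n\ge1$ we have $v=-\frac{n-1}2\log\abs{z-z_0}+O(1)$, which contributes a
non-positive point mass to the Laplacian of $v$. Altogether,
\[
  (2-\Delta_h)v\;d\omega\ge m\,\abs{dw}
\]
as measures on $\D$. Integrate against $G$ and move the operator onto $G$.
There is no boundary term. Indeed, as $\tau=1-\abs z\to0$ we have
$G=O(\tau^2)$, $\abs{\nabla G}=O(\tau)$ and $v=O(\log(1/\tau))$, so cutting off
at distance $\tau$ from the circle produces an error $O(\tau\log(1/\tau))$.
\end{proof}

\section{An inequality for triangles}\label{sec:tri}

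For $0<\gamma\le\pi/2$ write $k=\cos\gamma$ and $P=P(s)=1-2ks+s^2$. For
$1<R\le b$ put
\begin{align*}
  D_R(\gamma)&=\sin\gamma\int_0^{k}\Bigl(R^2-\frac1P\Bigr)_+e^{\kappa Rs}\,ds,\\
  W(\gamma)&=\sin\gamma\int_0^{\min(k,\,0.7)}
     \Bigl(\frac1P-b^2\Bigr)_+\zeta(s)^2\,ds .
\end{align*}
For obtuse angles set $D_R(\gamma)=-D_R(\pi-\gamma)$ and $W(\gamma)=0$. These
functions will measure the loss and the gain belonging to one side of a
triangle. Note that $\kappa R\le4.2$, and that $D_R\le D_b$ on $(0,\pi/2]$.

\begin{proposition}\label{prop:tri}
Let $1<R\le b$, and let $\gamma_1\le\gamma_2\le\gamma_3$ be the angles of a
triangle. Then
\begin{equation}\label{eq:tri}
  \sum_iD_R(\gamma_i)\le0.99\sum_iW(\gamma_i).
\end{equation}
If $\gamma_3>\pi/2$ and $R\sin\gamma_3\le1$, then $\sum_iD_R(\gamma_i)\le0$.
\end{proposition}

Let $\gamma_*=\arcsin(1/b)$. Its cosine is $k_*=\sqrt{2/27}$, and its tangent is
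$5/\sqrt2$.

\begin{lemma}\label{lem:D}
Let $1<R\le b$.
\begin{enumerate}
\item[(i)] $D_R(\gamma)/\tan\gamma$ is non-decreasing for
$0<\gamma\le\arcsin(1/R)$.
\item[(ii)] $D_R(\gamma)+0.107\gamma$ is non-decreasing on $(0,\pi)$.
\item[(iii)] $D_R(\gamma)\le0.003\tan\gamma$ for $\gamma\le\gamma_*$, and
$D_R(\gamma)\le(\gamma-\pi/3)/16$ for $\gamma\ge\gamma_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Substitute $x=1-P$, that is, $s=k-\sqrt{k^2-x}$. This gives
\[
  \frac{D_R(\gamma)}{\tan\gamma}
  =\int_0^{1-R^{-2}}\Bigl(R^2-\frac1{1-x}\Bigr)e^{\kappa Rs}
   \frac{k}{2\sqrt{k^2-x}}\,dx .
\]
For fixed $x$, both $s$ and the last factor decrease with $k$.

(ii) By symmetry we may take $\gamma\le\pi/2$. As $\gamma$ increases,
$\sin\gamma$ and the integrand in $D_R$ increase, so only the upper limit gives
a negative contribution to the derivative. Since $P(k)=\sin^2\gamma$,
\[
  -D_R'(\gamma)\le(R^2\sin^2\gamma-1)_+e^{4.2k}\le(0.08-1.08k^2)_+e^{4.2k}.
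\]
The right side is largest at the positive root $k=0.1235\ldots$ of
$4.2(0.08-1.08k^2)=2.16k$, where it equals $0.1067\ldots$.

(iii) We may take $R=b$ and $\gamma\le\pi/2$. For $\gamma\ge\gamma_*$ we have
$P\ge\sin^2\gamma\ge b^{-2}$, and hence $D_b(\gamma)\le b^3X(k)$, where
\begin{align*}
  X(k)&=\int_0^k(k_*^2-2ks+s^2)\,e^{4.2s}\,ds\\
  &=(k_*^2-k^2)\frac{e^{4.2k}-1}{4.2}
    +\frac2{4.2^3}\Bigl(e^{4.2k}-1-4.2k-\frac{(4.2k)^2}2\Bigr).
\end{align*}
We find $X(k_*)=0.00917\ldots$, so $D_b(\gamma_*)<0.0104<0.003\tan\gamma_*$.
Together with (i), this proves the first bound.

Next, $X''(k)=(4.2(k_*^2-k^2)-4k)e^{4.2k}$, so $X$ is first convex and then
concave, with its inflection below $0.1$. At $k=1/4.2$ we have
$X=0.01300\ldots$ and $X'=-0.06612\ldots$. The tangent there lies above $X$ on
the concave part. It also does so on the convex part, since it does at both
ends of that part (note that $X(0)=0$). Thus, for $0\le k\le k_*$,
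\[
  D_b(\gamma)\le0.0323-0.074k\le\frac1{16}\Bigl(\frac\pi6-\arcsin k\Bigr)
  =\frac1{16}\Bigl(\gamma-\frac\pi3\Bigr),
\]
where we used $\arcsin k\le1.02k$.
\end{proof}

\begin{lemma}\label{lem:W}
We have
\[
  0.99\,W(\gamma)\ge
  \begin{cases}
   \sin\gamma\,(0.39\cos\gamma-0.245),&\cos\gamma\ge0.7,\\
   \sin\gamma\,(0.095\cos\gamma-0.0371),&\cos\gamma\ge0.4 .
  \end{cases}
\]
\end{lemma}

\begin{proof}
For every real $\mu$ we have $\zeta^2/P\ge2\mu\zeta-\mu^2P$. So, for every
interval $I\subset[0,\min(k,0.7)]$,
\[
  \frac{W(\gamma)}{\sin\gamma}\ge\int_I(2\mu\zeta-1.08\zeta^2-\mu^2P)\,ds .
\]
Primitives of $\zeta$ and $\zeta^2$ are $2\log(1+s)-s$ and
$s-4\log(1+s)-4/(1+s)$. Two choices of $I$ and $\mu$ give the following values,
with the integrals rounded to six places.
\[
\begin{array}{c|c|c|c|c|c}
 I&\mu&\int_I\zeta&\int_I\zeta^2&\int_IP&\text{lower bound for }W/\sin\gamma\\
 \hline
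 {[0.05,0.7]}&0.9&0.313676&0.179230&0.764292-0.4875k&0.394875k-0.24803\\
 {[0.1,0.4]}&0.8&0.182324&0.114573&0.321-0.15k&0.096k-0.03747
\end{array}
\]
Multiplying by $0.99$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tri}]
Put $H=0.99W-D_R$. We claim that
\begin{equation}\label{eq:lines}
  H(\gamma)\ge0.107\gamma\quad(\gamma\le\pi/8),\qquad
  H(\gamma)\ge\frac1{16}\Bigl(\frac\pi3-\gamma\Bigr)\quad(\gamma\ge\pi/8).
\end{equation}
For $\gamma\ge\gamma_*$ this follows from Lemma~\ref{lem:D}(iii). For
$\gamma\le\gamma_*$, the two lemmas give $H\ge h$, where
\[
  h(\gamma)=\sin\gamma\,(\alpha_1\cos\gamma-\alpha_0)-0.003\tan\gamma
\]
with the coefficients in the table below. On each interval listed,
$4\alpha_1\cos\gamma\ge\alpha_0$, so $h$ is concave. It is therefore enough to
compare $h$ with the linear bound in \eqref{eq:lines} at the two endpoints. The
values of $h$ are rounded down and the required values are rounded up.
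\[
\begin{array}{c|c|c|c}
 \text{interval}&(\alpha_1,\alpha_0)&h\text{ at the endpoints}&\text{required}\\
 \hline
 {[0,\pi/8]}&(0.39,0.245)&0,\ \ 0.0428&0,\ \ 0.0421\\
 {[\pi/8,\pi/4]}&(0.39,0.245)&0.0428,\ \ 0.0187&0.0410,\ \ 0.0164\\
 {[\pi/4,\arccos0.4]}&(0.095,0.0371)&0.0182,\ \ {-0.0061}&0.0164,\ \ {-0.0070}\\
 {[\arccos0.4,\gamma_*]}&(0,0)&-0.0069,\ \ {-0.0107}&-0.0070,\ \ {-0.0154}
\end{array}
\]
This proves \eqref{eq:lines}.

If $\gamma_1\ge\pi/8$, then
$\sum_iH(\gamma_i)\ge(\pi-\sum_i\gamma_i)/16=0$. If $\gamma_1<\pi/8$, then
Lemma~\ref{lem:D}(ii) gives
\[
  D_R(\gamma_2)+D_R(\gamma_3)=D_R(\gamma_2)-D_R(\gamma_1+\gamma_2)
  \le0.107\gamma_1\le H(\gamma_1).
\]
In both cases \eqref{eq:tri} follows.

Finally, let $\gamma_3>\pi/2$ and $R\sin\gamma_3\le1$, so that
$\gamma_1+\gamma_2\le\arcsin(1/R)$. Since
$\tan\gamma_1+\tan\gamma_2\le\tan(\gamma_1+\gamma_2)$, Lemma~\ref{lem:D}(i)
gives $D_R(\gamma_1)+D_R(\gamma_2)\le D_R(\gamma_1+\gamma_2)=-D_R(\gamma_3)$.
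\end{proof}

\section{The sign of the remainder}\label{sec:proof}

Call a vertex of $\V$ \emph{transitional} if its triangle is obtuse and the
longest side has half-length at most $1$. Call a vertex $c$ \emph{active} if it
is not transitional and $\rho(c)>1$. With $\gamma_i(c)$ denoting the angles of
the triangle at $c$, put
\[
  \Sigma=\sum_{c\text{ active}}G(c)\sum_{i=1}^3W(\gamma_i(c))\ge0 .
\]
We compare both the unfavourable and the favourable part of the remainder with
this sum.

\begin{lemma}\label{lem:loss}
$\displaystyle\int_{\V}G\,\ell\,(1-\rho^{-2})_+\abs{dw}\le0.99\,\Sigma$.
\end{lemma}

\begin{proof}
On an edge, consider the odd function
\[
  E(y)=\ell\int_0^y\Bigl(1-\frac1{\ell^2+x^2}\Bigr)_+e^{\kappa\abs{y-x}}\,dx .
\]
It vanishes where $\rho\le1$, in particular on $\partial\D$, and it satisfies
$E'=\ell(1-\rho^{-2})_++\kappa\abs E$. By \eqref{eq:H1},
\[
  (GE)'\ge G\,\ell\,(1-\rho^{-2})_+ .
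\]
Integrate this over all the edges. By \eqref{eq:vertex} and the substitution
$x=R(\cos\gamma-s)$, the end of an edge at a vertex $c$ with $R=\rho(c)>1$
contributes $G(c)E(R\cos\gamma)=G(c)D_R(\gamma)$. For an edge of length zero,
the two contributions cancel. The integral in the lemma is thus at most
\[
  \sum_{\rho(c)>1}G(c)\sum_{i=1}^3D_{\rho(c)}(\gamma_i(c)).
\]
By Proposition~\ref{prop:tri}, the transitional vertices contribute at most $0$
and the active ones at most $0.99\,\Sigma$.
\end{proof}

\begin{lemma}\label{lem:gain}
$\displaystyle\int_{\V}G\,\ell\,(\rho^{-2}-1)_+\abs{dw}\ge0.993\,\Sigma$.
\end{lemma}

\begin{proof}
Let $c$ be active, let $R=\rho(c)$, and let $\gamma$ be an angle of its triangle
with $W(\gamma)>0$. Then $\gamma<\pi/2$ and $R\sin\gamma<1$. Leave $c$ along the
edge belonging to the side opposite $\gamma$. Whenever a vertex is reached,
continue along both of the other edges, and stop each path when its length is
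$R\min(\cos\gamma,0.7)$. Call the resulting set $T(c,\gamma)$. By
Lemma~\ref{lem:disc} it lies in $\D$.

Orient $y$ on each edge so that it decreases along the paths. Initially
$y=R\cos\gamma$. Suppose that a path reaches a vertex with $y>0$, along an edge
with half-chord $\ell$. By \eqref{eq:vertex}, the angle opposite this chord is
obtuse. The other two sides have half-lengths satisfying
\[
  \ell_1<\ell,\qquad\ell_2<\ell,\qquad\ell_1+\ell_2>\ell,
\]
and on the corresponding edges the coordinate restarts at
$\sqrt{\rho^2-\ell_i^2}>y$. By induction, every vertex passed is transitional,
and the points reached after length $Rs$ have the following two properties.
Their values of $\ell$ add up to at least $R\sin\gamma$, and each of them has
$y\ge R(\cos\gamma-s)$. Since $\rho^2$ decreases at the rate $2y$ along a path,
these points also satisfy $\rho^2\le R^2P(s)$.

The paths can be retraced from any point of $T(c,\gamma)$ that is not a vertex.
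Move in the direction of increasing $\rho$, and leave each transitional vertex
by the edge belonging to its longest side. The first vertex that is not
transitional is $c$, and the edge of arrival determines the angle. Hence the
paths never merge, and different sets $T(c,\gamma)$ have no segment in common.

Using \eqref{eq:H2} and $R\le b$, we now get
\begin{align*}
  \int_{T(c,\gamma)}G\,\ell\,(\rho^{-2}-1)_+\abs{dw}
  &\ge0.993\,G(c)\,R\sin\gamma\int_0^{\min(\cos\gamma,\,0.7)}
     \Bigl(\frac1{R^2P}-1\Bigr)_+\zeta^2\,R\,ds\\
  &\ge0.993\,G(c)\,W(\gamma).
\end{align*}
Summing over the active vertices and their angles proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Where $1\le\rho\le b$ we have $4/(4-(1-\rho)^2)<1.001$. So \eqref{eq:m} gives
\[
  \tfrac43\,m\ge\ell\,(\rho^{-2}-1)_+-1.001\,\ell\,(1-\rho^{-2})_+ .
\]
By Lemmas~\ref{lem:loss} and~\ref{lem:gain},
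\[
  \frac43\int_{\V}Gm\,\abs{dw}\ge(0.993-1.001\cdot0.99)\,\Sigma\ge0 .
\]
Since $\sigma\ge0$ and $\phi\ge0$, Proposition~\ref{prop:ahlfors} yields
$\int\sigma u\,d\omega\ge0$.

On the other hand, $u=u(0)+L-\log\abs{F'/F'(0)}$. The function $\sigma$ is
radial and $\log\abs{F'}$ is subharmonic, so Lemma~\ref{lem:source} gives
\[
  0\le\int\sigma u\,d\omega\le\int\sigma\,(u(0)+L)\,d\omega
  <\Bigl(u(0)+\frac1{300}\Bigr)\int\sigma\,d\omega .
\]
Thus $u(0)>-1/300$. But by \eqref{eq:norm},
\[
  u(0)=\log\frac{0.4485}{0.45}=\log\Bigl(1-\frac1{300}\Bigr)<-\frac1{300}.
\]
This contradiction proves the theorem.
\end{proof}

\section{What is not proved}\label{sec:limits}

The value $b^2=1.08$ was chosen to keep the arithmetic short, and we do not
claim that $0.4485$ is the limit of the method. Two estimates are visibly
wasteful. The proof of the theorem discards the non-negative term
$\int\sigma\phi(\rho)\,d\omega$, and Lemmas~\ref{lem:loss} and~\ref{lem:gain}
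let $G$ vary at the worst possible rate along every edge at once. We have not
determined how much can be recovered from either. The argument also gives no
information about Taylor coefficients, so it does not replace the auxiliary
coefficient bounds of~\cite{Wikstrom}.

\end{document}
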